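\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}
\title{Volumes and Hilbert functions of non-divisorial discrete valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the Hilbert function of a discrete valuation dominating a Noetherian local domain $(R,\fm_R)$. We allow any dimension $d\geq 2$, any characteristic and any singularities, and we write $k=R/\fm_R$.

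By a \emph{discrete valuation of $R$} we mean a valuation $\nu$ of $QF(R)$ with value group $\ZZ$ whose valuation ring $V_\nu$ dominates $R$. Let $k_\nu$ be its residue field, and let $r(\nu)$ be the transcendence degree of $k_\nu$ over $k$. Abhyankar's inequality \cite{Ab} gives $r(\nu)\le d-1$. The valuation is \emph{divisorial} if $r(\nu)=d-1$, and \emph{algebraic} if $r(\nu)=0$. Put
$$I_n=\{f\in R\mid \nu(f)\geq n\},\qquad \vol(\nu)=\lim_{n\to\infty}\frac{\ell_R(R/I_n)}{n^d/d!}.$$
This is the volume of Ein, Lazarsfeld and Smith \cite{ELS}. The limit exists by a theorem of Cutkosky \cite{C1} (see Lemma \ref{complete}).

For a divisorial valuation of an excellent, equicharacteristic, normal local ring of dimension two, Cutkosky and Srinivas \cite{CS} proved that $\ell_R(R/I_n)$ differs from a quadratic polynomial by a bounded function. Sanyal \cite{S} took up the algebraic case. If $[k_\nu:k]$ is finite, then $\ell_R(R/I_n)$ is eventually linear (Theorem 1.1 of \cite{S}). The main result of \cite{S}, Theorem 1.4, gives for each $C\in[0,\frac12]$ an algebraic discrete valuation of volume $C$ on $k[[x,y]]$, over a specially chosen field $k$, for which neither $\ell_R(R/I_n)$ nor $\ell_R(I_n/I_{n+1})$ is a quasi-polynomial plus a bounded function. (A quasi-polynomial is a polynomial in $n$ with periodic coefficients.) Questions 1.6 and 1.7 of \cite{S} ask, for regular rings of dimension two, which volumes occur and whether $\ell_R(I_n/I_{n+1})/n$ always converges.

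We answer both questions for every $R$. The second has a short answer, which is given in section \ref{general}.

\begin{Theorem}\label{limit}
For every discrete valuation $\nu$ of $R$,
$$\lim_{n\to\infty}\frac{\ell_R(I_n/I_{n+1})}{n^{d-1}}=\frac{\vol(\nu)}{(d-1)!}.$$
\end{Theorem}

Our two main theorems are proved in section \ref{main}. The first determines the set of volumes.

\begin{Theorem}\label{range}
\begin{enumerate}[1.]
\item The volumes of the discrete valuations of $R$ have a maximum $M(R)>0$, and only divisorial valuations attain it. If $R$ is regular, then $M(R)=1$.
\item Let $0\le r\le d-2$. If $r=0$, assume that $k$ is neither algebraically closed nor real closed. Then
$$\{\vol(\nu)\mid \nu\text{ is a discrete valuation of $R$ with } r(\nu)=r\}=[0,M(R)).$$
Every value is attained by such a $\nu$ with $k_\nu$ not finitely generated over $k$.
\end{enumerate}
\end{Theorem}

The condition on $k$ is necessary. Over the excluded fields an algebraic discrete valuation has $[k_\nu:k]\le2$, and so has volume zero.

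The second theorem shows that the behavior of the examples in \cite{S} is shared, in a stronger form, by all non-divisorial discrete valuations of positive volume.

\begin{Theorem}\label{error}
Suppose that $\nu$ is a non-divisorial discrete valuation of $R$ and that $\vol(\nu)>0$. Then
$$\lim_{n\to\infty}\frac{1}{n^{d-1}}\left(\ell_R(R/I_n)-\frac{\vol(\nu)}{d!}\,n^d\right)=+\infty.$$
In particular, $\ell_R(R/I_n)$ is not a quasi-polynomial plus $O(n^{d-1})$, and $\ell_R(I_n/I_{n+1})$ is not a quasi-polynomial plus $O(n^{d-2})$.
\end{Theorem}

In dimension two we obtain a complete dichotomy, and the optimal form of Sanyal's theorem.

\begin{Corollary}\label{dichotomy}
Suppose that $d=2$ and that $\nu$ is an algebraic discrete valuation of $R$. The following are equivalent.
\begin{enumerate}[1.]
\item $k_\nu$ is finite over $k$.
\item $\ell_R(I_n/I_{n+1})$ is a quasi-polynomial plus a bounded function.
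\item $\ell_R(R/I_n)$ is a quasi-polynomial plus $O(n)$.
\end{enumerate}
\end{Corollary}

\begin{Corollary}\label{plane}
Let $R$ be any regular local ring of dimension two whose residue field is neither algebraically closed nor real closed. An algebraic discrete valuation of $R$ with
$$\lim_{n\to\infty}\frac{\ell_R(I_n/I_{n+1})}{n}=C,\qquad \lim_{n\to\infty}\frac{\ell_R(R/I_n)}{n^2}=\frac C2$$
exists if and only if $0\le C<1$. It can be chosen so that the conditions of Corollary \ref{dichotomy} fail, and if $C>0$ they fail for every choice.
\end{Corollary}

The resulting interval $[0,\frac12)$ of limits of $\ell_R(R/I_n)/n^2$ was found by Cutkosky, Dalili and Kashcheyeva \cite{CDK} for rank one valuations with trivial residue field extension; see also the examples in \cite{ELS}. Those valuations are not discrete when the limit is positive.

Theorem \ref{error} is sharp in two respects. The divergence has no general rate, and positivity of the volume cannot be replaced by the condition $[k_\nu:k]=\infty$ in dimension three.

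\begin{Theorem}\label{sharp}
\begin{enumerate}[1.]
\item Let $d\geq2$ and let $\phi(n)\to\infty$. There is a non-divisorial discrete valuation of positive volume on a regular local ring $R$ of dimension $d$ with $\ell_R(R/I_n)=\vol(\nu)n^d/d!+o(\phi(n)n^{d-1})$.
\item There is an algebraic discrete valuation of $R=\QQ[x,y,z]_{(x,y,z)}$ with $[k_\nu:\QQ]=\infty$ and $\ell_R(R/I_n)=n(n+1)/2$ for all $n$.
\end{enumerate}
\end{Theorem}

We do not treat the error term for divisorial valuations. In view of Theorem \ref{error}, a positive answer to the following question would characterize them by their Hilbert functions.

\begin{Question}
Is $\ell_R(R/I_n)=\vol(\nu)n^d/d!+O(n^{d-1})$ for every divisorial valuation of every $R$?
\end{Question}

We close the introduction with a description of the methods. The generating sequences of \cite{CV}, on which \cite{S} relies, are special to regular rings of dimension two. For Theorem \ref{range} we start instead from a divisorial valuation of maximal volume and perform infinitely many quadratic transforms. After a transform at a suitable point of large degree, each later transform changes the volume very little. This lets us steer the volume down to any prescribed value.

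For Theorem \ref{error} we compare $I_{ms}$ with the integral closure of $I_m^s$. A counting inequality (Proposition \ref{count}) shows that if the theorem failed, the second coefficient of the normal Hilbert polynomial of $I_m$ would be at most a constant times $m^{d-1}$ for infinitely many $m$. By duality, this coefficient is governed by the discrepancies of the Rees valuations of $I_m$. These valuations concentrate near $\nu$, and this forces their average discrepancy to tend to infinity. The counting is in the spirit of Lech's inequality \cite{Le} and of Okounkov bodies \cite{LM}. The last step is a substitute, valid in all characteristics, for the lower semicontinuity of the log discrepancy in \cite{JM}.

\section{Notation}

Let $\NN=\{0,1,2,\dots\}$. For a discrete valuation $\nu$ of $R$ we put
$$H(n)=\ell_R(R/I_n),\qquad h(n)=\ell_R(I_n/I_{n+1}),$$
and we write $I_n(\nu)$, $H_\nu$, $h_\nu$ when necessary. The order valuation of a regular local ring $S$ is $\ord_S$. The multiplicity and the integral closure of an ideal $J$ are $e(J)$ and $\overline J$. A \emph{graded family} is a sequence of ideals $\fa_n$, primary to the maximal ideal for $n>0$, with $\fa_0=(1)$ and $\fa_m\fa_n\subset\fa_{m+n}$. By Theorems 1.1 and 6.5 of \cite{C1}, for a graded family in a reduced complete local ring $B$ of dimension $t>0$, the following limits exist and agree:
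\begin{equation}\label{volmult}
\lim_{n\to\infty}\frac{\ell(B/\fa_n)}{n^t/t!}=\lim_{n\to\infty}\frac{e(\fa_n)}{n^t}.
\end{equation}
We call this number the volume of the family.

Throughout, $(T,\fm)$ is a complete local domain of dimension $d\geq2$, with residue field $k$ and quotient field $K$. We fix a subring $A\subset T$, a power series ring over a coefficient field or a Cohen ring, such that $T$ is finite over $A$ and $K$ is separable over $QF(A)$. It exists by Cohen's structure theorem, and in characteristic $p$ by Gabber's refinement of it \cite{GO}. A \emph{model} of $T$ is a local ring $S\subset K$ which dominates $T$ and is essentially of finite type over $T$. By the dimension formula, its residue field has transcendence degree $d-\dim S$ over $k$.

\section{Results for arbitrary residue field extensions}\label{general}

This section contains the proofs of Theorem \ref{limit} and of the first part of Theorem \ref{range}. We start with a standard reduction to complete rings.

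\begin{Lemma}\label{complete}
Every discrete valuation $\nu$ of $R$ extends to a discrete valuation of $\hat R/\fp$ for some prime $\fp$ with $\fp\cap R=0$. If $\fp$ is a minimal prime of $\hat R$, then every discrete valuation of $\hat R/\fp$ restricts to one of $R$. Both operations preserve $k_\nu$ and $H$. The limit $\vol(\nu)$ exists, and it is zero if $\dim \hat R/\fp<d$.
\end{Lemma}

\begin{proof}
For the extension, let $\fp$ be the kernel of $\hat R\to\hat V_\nu$. For the restriction, note that minimal primes of $\hat R$ contract to zero. In both cases a nonzero $f\in\hat R/\fp$ agrees with an element of $R$ modulo $\fm_R^{\nu(f)+1}$. So the two rings have the same graded ring $\bigoplus I_n/I_{n+1}$, which determines the value group, the residue field and $H$. If $\dim\hat R/\fp<d$, then $H(n)=O(n^{d-1})$ because $\fm_R^n\subset I_n$. Otherwise (\ref{volmult}) applies.
\end{proof}

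\begin{proof}[Proof of Theorem \ref{limit}]
The semigroup $\nu(R\setminus\{0\})$ generates $\ZZ$, so it contains all integers $s\geq s_0$ for some $s_0$. As observed in Lemmas 3.1 and 3.2 of \cite{S}, multiplication by an element of value $s$ gives
\begin{equation}\label{mono}
h(n+s)\geq h(n)\quad\text{for } s\geq s_0.
\end{equation}
We can therefore use the classical monotone density argument. Fix $0<\eta<1$ and put $l=\lfloor\eta n\rfloor$. For large $n$,
$$H(n-s_0)-H(n-s_0-l)\le l\,h(n)\le H(n+s_0+l)-H(n+s_0).$$
Dividing by $\eta n^d$, we see that all limit points of $h(n)/n^{d-1}$ lie between
$$\frac{\vol(\nu)}{d!}\cdot\frac{1-(1-\eta)^d}{\eta}\quad\text{and}\quad\frac{\vol(\nu)}{d!}\cdot\frac{(1+\eta)^d-1}{\eta}.$$
Now let $\eta\to0$.
\end{proof}

\begin{Remark}\rm
The arXiv version of \cite{C2} asserts that $h(n)/n^2$ has two distinct limit points for a certain divisorial valuation in dimension three. The conflict with Theorem \ref{limit} comes from an arithmetic slip. The leading part of $6H(n)$ there is $F(\lceil\alpha n\rceil,n)$, with $F(a,n)=468a^3-486a^2n+162an^2+54n^3$ and $\alpha=3/(9-\sqrt3)$. The limit points of $6h(n)/n^2$ are the values of $\partial_nF$ and $\partial_nF+\partial_aF$ at $(\alpha,1)$. The second is $918\alpha^2-648\alpha+324$, which is printed with $810$ in place of $648$. The two values coincide, since $\partial_aF(\alpha,1)=54(26\alpha^2-18\alpha+3)=0$.
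\end{Remark}

The next lemma collects some familiar properties of the volume. Compare \cite{BLQ} for the third and \cite{Bl} for the fourth.

\begin{Lemma}\label{compare}
Let $\mu$, $\nu$, $\nu_1,\nu_2,\dots$ be discrete valuations of $T$.
\begin{enumerate}[1.]
\item If $\mu$ is divisorial, then $\vol(\mu)>0$.
\item If $\mu\le c\nu$ on $T$, then $\vol(\nu)\le c^d\vol(\mu)$.
\item If $\mu\le\nu$ on $T$, $\mu\neq\nu$ and $\vol(\mu)>0$, then $\vol(\nu)<\vol(\mu)$.
\item Suppose that $\vol(\nu_i)\to c$. For $f\in T$, let $w(f)\in\NN\cup\{\infty\}$ be the limit of $\nu_i(f)$ along a fixed nonprincipal ultrafilter. Then the graded family $I_n(w)=\{f\mid w(f)\geq n\}$ has volume at least $c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. There are $f_0,\dots,f_{d-1}\in T$ of a common value $a>0$ such that the residues of $f_1/f_0,\dots,f_{d-1}/f_0$ are algebraically independent over $k$. The monomials in the $f_i$ give $h_\mu(an)\geq\binom{n+d-1}{d-1}$. Apply Theorem \ref{limit}.

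2. We have $I_{\lceil cn\rceil}(\mu)\subset I_n(\nu)$.

3. Choose $g\in T$ with $a=\nu(g)>\mu(g)$, and filter $I_n(\nu)/I_n(\mu)$ by $\mu$. For $1\le j\le n/a$, the ideal $g^jI_{n-ja}(\mu)\subset I_n(\nu)$ contributes $h_\mu(n-ja)$ to the piece of degree $n-j(a-\mu(g))$. These degrees are distinct and less than $n$. Summing over $j$ and using Theorem \ref{limit}, we get $\vol(\mu)-\vol(\nu)\geq\vol(\mu)/a$.

4. The ideal $I_n(w)$ is finitely generated, so it lies in $I_n(\nu_i)$ for infinitely many $i$. For these $i$ we have $\vol(\nu_i)\le e(I_n(w))/n^d$. Hence $c\le e(I_n(w))/n^d$ for all $n$, and (\ref{volmult}) applies.
\end{proof}

The proof of the following local uniformization statement is a form of N\'eron's smoothening argument (see Chapter 3 of \cite{BLR}).

\begin{Lemma}\label{neron}
Every discrete valuation $\nu$ of $T$ dominates a regular model of $T$.
\end{Lemma}

\begin{proof}
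Choose $x\in K$ with $\nu(x)=1$, and a surjection $A[X_1,\dots,X_l]\to T[x]$ with $X_1\mapsto x$. Let $(P_0,\fq_0)$ be the localization of $A[X]$ at the preimage of the maximal ideal of $V_\nu$. Inductively, let $(P_{i+1},\fq_{i+1})$ be the corresponding localization of $P_i[\fq_i/X_1]$. These rings are regular. Let $\fp_i$ be the kernel of $P_i\to V_\nu$. The ring $(P_i)_{\fp_i}=(P_0)_{\fp_0}$ is the localization of $QF(A)[X]$ at a maximal ideal with separable residue field $K$. In particular $\fp_i$ has height $l$.

If a derivation $\partial$ preserves $P_i$ and $X_1P_i$, then $X_1\partial$ preserves $P_{i+1}$ and $X_1P_{i+1}$. So $X_1^{i+1}\partial/\partial X_j$ preserves $P_i$, and we have $P_i$-linear maps
$$\delta_i:\fp_i\to V_\nu^l,\qquad f\mapsto\text{the image of }\left(X_1^{i+1}\,\partial f/\partial X_j\right)_j .$$
Let $L_i$ be the $V_\nu$-span of $\delta_i(\fp_i)$. It has rank $l$ by separability. Since $\delta_{i+1}(f/X_1)=\delta_i(f)$, the modules $L_i$ increase. Hence $L_i=L_{i+1}$ for some $i$.

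Choose $f_1,\dots,f_l\in\fp_i$ mapping to a basis of $L_i$. Suppose that $f=\sum c_af_a$ lies in $\fq_i^2$, with some $c_a$ a unit of $P_i$. Then $f/X_1^2\in\fp_{i+1}$, and $\delta_{i+1}(f/X_1^2)=\delta_i(f)/x\notin L_i$, a contradiction. So the $f_a$ are part of a regular system of parameters. They generate a prime of height $l$, which must be $\fp_i$. Thus $P_i/\fp_i$ is the required model.
\end{proof}

\begin{Proposition}\label{max}
The first part of Theorem \ref{range} holds.
\end{Proposition}

\begin{proof}
By Lemma \ref{complete}, it suffices to prove the assertions on the maximum for each of the finitely many quotients $T=\hat R/\fp$ of dimension $d$. The supremum $M$ of the volumes is at most $e(\fm)$. It is positive because the Rees valuations of $\fm$ are divisorial.

Take $\nu_i$ with $\vol(\nu_i)\to M$, and form $w$ as in Lemma \ref{compare}(4). The family $I_n(w)$ has volume at least $M>0$, so the prime ideal $\{f\mid w(f)=\infty\}$ is zero. Thus $w$ is a valuation, with value group $a\ZZ$ for some integer $a\geq1$. The discrete valuation $w/a$ has volume at least $a^dM$, so it attains $M$.

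Suppose that $\nu$ attains $M$, and let $S$ be a regular model dominated by $\nu$. Then $\ord_S$ is a divisorial valuation of $T$, and $\ord_S\le\nu$ on $T$. By Lemma \ref{compare}(3), $\nu=\ord_S$.

Finally, if $R$ is regular then $M(R)\le e(\fm_R)=1=\vol(\ord_R)$.
\end{proof}

\section{Results for normalized blowups}\label{blowups}

In this section we assume that $T$ is normal. Let $J$ be an $\fm$-primary ideal, let $Y$ be its normalized blowup, and write $\cO_Y(1)=J\cO_Y=\cO_Y(-D)$ with $D=\sum a_EE$. The valuations $\ord_E$ are the Rees valuations of $J$. Thus
$$\overline{J^s}=H^0(Y,\cO_Y(s))=\{f\in T\mid\theta(f)\geq s\},\quad\text{where }\theta(f)=\min_E\frac{\ord_E(f)}{a_E}.$$
Let $d_E>0$ be the degree of the projective $k$-variety $E$ with respect to $\cO_Y(1)$. We will use the formulas of Ramanujam and Rees, as stated in Theorem 1.1 of \cite{CM}:
\begin{equation}\label{rees}
e(J)=\sum_Ea_Ed_E,\qquad e(J(T/gT))=\sum_Ed_E\ord_E(g)\quad\text{for }0\neq g\in\fm.
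\end{equation}
The function $\ell(T/\overline{J^s})$ is a polynomial for large $s$. We define $b(J)$ by
$$\ell(T/\overline{J^s})=\frac{e(J)}{d!}s^d+b(J)s^{d-1}+O(s^{d-2}).$$

\begin{Proposition}\label{count}
Let $\{\fa_s\}$ be a graded family of volume $v$ such that $\overline{J^s}\subset\fa_s$ for all $s$. Then for every $s\geq1$,
$$\ell(\fa_s/\overline{J^s})\le\frac{(s+d-1)^d}{d!}\,(e(J)-v).$$
\end{Proposition}

\begin{proof}
For each $E$ fix a uniformizer $x_E$ of $\cO_{Y,E}$. For $s,j\in\NN$, let $W_E(s,j)\subset k(E)$ be the $k$-vector space of residues of the elements $f/x_E^j$ with $f\in\fa_s$ and $\theta(f)\geq j/a_E$. Then $W_E(s,j)W_E(s',j')\subset W_E(s+s',j+j')$. Put
$$\lambda(s)=\ell(\fa_s/\overline{J^s}),\qquad\lambda_E(s)=\sum_{0\le j<sa_E}\dim_kW_E(s,j).$$

We first show that there is an integer $c$ such that for all $s$,
\begin{equation}\label{sandwich}
\lambda(s)\le\sum_E\lambda_E(s)\le\lambda(s+c).
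\end{equation}
Filter $\fa_s$ by $\theta$. The graded piece of degree $\tau$ embeds in $\bigoplus W_E(s,\tau a_E)$, the sum being over those $E$ with $\tau a_E\in\ZZ$. Summing over $\tau<s$ gives the first inequality. Since $\cO_Y(1)$ is ample, for some $c$ there are elements $g_E\in\overline{J^c}\subset\fa_c$ with $\ord_E(g_E)=ca_E$ and $\ord_{E'}(g_E)>ca_{E'}$ for $E'\neq E$. Multiplication by the $g_E$ embeds $\bigoplus W_E(s,\tau a_E)$ in the piece of degree $\tau+c$ of $\fa_{s+c}$. This gives the second inequality.

Now fix $E$, and write $W=W_E$ and $a=a_E$. For any nonzero $f\in T$ and all large $n$, the element $fg_E^n$ shows that $W(0,\ord_E(f)+nca)\neq0$. So the semigroup $\{i\mid W(0,i)\neq0\}$ generates $\ZZ$, and it contains all $i\geq i_0$ for some $i_0$.

The generators of $J$ define a finite morphism on $E$. Hence there are $u_0,\dots,u_{d-1}\in W(1,a)$ such that the elements $z_i=u_i/u_0$, $1\le i<d$, form a transcendence basis of $k(E)/k$. Extend the lexicographic monomial valuation of $k(z)$ to a valuation $\omega$ of $k(E)$. Its value group $\Gamma$ contains $\ZZ^{d-1}$ with finite index. Let $q>i_0$ be prime to this index. Then $q\Gamma\cap\ZZ^{d-1}=q\ZZ^{d-1}$, so the map
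\begin{equation}\label{inj}
\Gamma\times\{0,\dots,q-1\}^{d-1}\to\Gamma,\qquad(\gamma,\alpha)\mapsto q\gamma+\alpha
\end{equation}
is injective.

Choose a basis $\{w_{\gamma,i}\}$ of $W(s,j)$ such that, for each $\gamma$, the $w_{\gamma,i}$ have value $\gamma$ and give a basis of the corresponding graded piece for $\omega$. Put $s'=s+d-1$ and $j'=j+(d-1)a$. The elements
$$w_{\gamma,i}\,w_{\gamma,1}^{q-1}\,z^\alpha u_0^{q(d-1)},\qquad\alpha\in\{0,\dots,q-1\}^{d-1},$$
lie in $W(qs',qj')$. They are linearly independent because (\ref{inj}) is injective. Multiplying by nonzero elements of $W(0,i)$, we get
$$\dim W(qs',qj'+i)\geq q^{d-1}\dim W(s,j)\quad\text{for }i_0\le i<q.$$
For $0\le j<sa$ and $i_0\le i<q$, the integers $qj'+i$ are distinct and less than $qs'a$. Therefore $\lambda_E(qs')\geq(q-i_0)q^{d-1}\lambda_E(s)$.

We may use the same $i_0$ and $q$ for all $E$. Then (\ref{sandwich}) gives
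$$(q-i_0)q^{d-1}\lambda(s)\le\lambda(qs'+c).$$
Divide by $q^d$ and let $q\to\infty$, using $\lambda(n)/n^d\to(e(J)-v)/d!$.
\end{proof}

For a prime divisor $Z$ on $Y$, let $\kappa_Z\in\NN$ be the length of $\Omega_{\cO_{Y,Z}/A}$. If $Z$ is the strict transform of a height one prime $\fp$ of $T$, we write $\kappa_\fp$. The numbers $\kappa_\fp$ do not depend on $J$, and only finitely many are nonzero. Formulas of the following kind are known (see Section 5.2 of \cite{MS}). We prove the version that we need.

\begin{Lemma}\label{RR}
We have
$$2(d-1)!\,b(J)=\sum_E\kappa_Ed_E-\sum_\fp\kappa_\fp\, e(J(T/\fp)).$$
\end{Lemma}

\begin{proof}
Call the right side $\kappa$. For a coherent sheaf $\mathcal F$ on $Y$, let $\chi_{\mathcal F}(s)$ be the Euler characteristic of $\mathcal F\otimes^{L}\cO_D(s)$, computed with lengths. This polynomial in $s$ is additive in $\mathcal F$. For an integral closed subscheme $Z$ of $Y$,
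$$\chi_{\cO_Z}(s)=\begin{cases}\chi(\cO_Z(s))-\chi(\cO_Z(s+1))&\text{if }Z\subset D,\\ \chi(\cO_{Z\cap D}(s))&\text{otherwise.}\end{cases}$$
Thus sheaves supported in codimension at least two contribute $O(s^{d-3})$. For a prime divisor $Z$, the coefficient of $s^{d-2}/(d-2)!$ is $-d_E$ in the first case and $e(J(T/\fp))$ in the second.

Let $\omega_Y^\bullet$ be the dualizing complex of $Y$ induced by $A[d]$, and let $\omega_Y$ be its cohomology in degree $-d$, a reflexive sheaf. The other cohomology sheaves are supported on the singular locus of $Y$. Embed $Y$ in a projective space $\PP$ over $A$, with conormal sheaf $\mathcal C$. On the regular locus of $Y$, the map $\mathcal C\to\Omega_{\PP/A}|_Y$ is an injection of vector bundles of equal rank with cokernel $\Omega_{Y/A}$. Its determinant is a section of $\omega_Y$. Hence $\omega_Y\cong\cO_Y(\sum\kappa_ZZ)$. Writing $G(s)=\chi(\cO_D(s))$, we conclude that
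$$\chi_{\omega_Y}(s)=G(s)-\kappa\frac{s^{d-2}}{(d-2)!}+O(s^{d-3}).$$
The dualizing complex of $D$ is $\omega_Y^\bullet\otimes^L\cO_D(-1)[-1]$. So duality gives
$$\chi_{\omega_Y}(s-1)=(-1)^{d-1}G(-s)+O(s^{d-3}).$$
Finally $G(s)=\ell(\overline{J^s}/\overline{J^{s+1}})$ for large $s$, so that
$$G(s)=\frac{e(J)}{(d-1)!}s^{d-1}+\left(\frac{e(J)}{2(d-2)!}+(d-1)b(J)\right)s^{d-2}+O(s^{d-3}).$$
Comparing the coefficients of $s^{d-2}$ gives $2(d-1)b(J)=\kappa/(d-2)!$.
\end{proof}

The next lemma shows that $\kappa_E$ is large whenever $\ord_E$ is close, up to scaling, to a non-divisorial discrete valuation.

\begin{Lemma}\label{jacobian}
Let $\nu$ be a non-divisorial discrete valuation of $T$, and let $B>0$. There are nonzero $\Delta,t_1,\dots,t_n\in QF(A)$, with $\nu(\Delta)\le-B$ and $\nu(t_j)=0$, such that
$$\kappa_E\geq-\ord_E(\Delta)-2\sum_j|\ord_E(t_j)|$$
for every Rees valuation $\ord_E$ of every $\fm$-primary ideal.
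\end{Lemma}

\begin{proof}
The ring $A$ is formally smooth, for the $\fm_A$-adic topology, over its prime field or over $\ZZ_{(p)}$. So for each $n$ the module of absolute differentials $\Omega_A/\fm_A^n\Omega_A$ is free over $A/\fm_A^n$ (\cite{Ma}, Section 28). Lifting a basis of $\Omega_A/\fm_A\Omega_A$ and taking coordinates, we obtain derivations $\partial_\lambda:A\to A$ with $\partial_\lambda f\to0$ for each $f\in A$. The derivations of $A$ into $\hat V_\nu$ or $k_\nu$ are exactly the sums $\sum c_\lambda\partial_\lambda$, with arbitrary $c_\lambda$ in $\hat V_\nu$ or $k_\nu$ respectively. Each $\partial_\lambda$ extends uniquely to $K$.

Let $S\subset K$ be a regular local ring essentially of finite type over $A$. Write $S$ as a quotient of a localization $(P,\fq)$ of $A[X_1,\dots,X_l]$, with $X_j\mapsto t_j$. The kernel has height $l$, so it has generators $F_1,\dots,F_l\in A[X]$. Any such generators are linearly independent in $\fq/\fq^2$. Let $\mathbf M$ and $\mathbf N$ be the images in $S$ of the matrices $(\partial F_a/\partial X_j)_{a,j}$ and $(\partial_\lambda F_a)_{a,\lambda}$, where $\partial_\lambda$ acts on coefficients. Differentiating $F_a(t)=0$ gives
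$$(\mathbf M\mid\mathbf N)=\mathbf M\cdot\bigl(\mathrm{Id}\mid-(\partial_\lambda t_j)_{j,\lambda}\bigr).$$
Hence, up to sign,
\begin{equation}\label{minors}
\{l\times l\text{ minors of }(\mathbf M\mid\mathbf N)\}=\det\mathbf M\cdot\{\text{minors of }(\partial_\lambda t_j)\text{ of all sizes}\}.
\end{equation}

\emph{Step 1.} The asserted inequality holds for any $t_1,\dots,t_n\in K^*$ and any nonzero $n\times n$ minor $\Delta$ of $(\partial_\lambda t_j)$. If all $t_j$ lie in $S=\cO_{Y,E}$, we include them among the images of the variables. Then $\kappa_E=\ord_E(\det\mathbf M)\geq-\ord_E(\Delta)$ by (\ref{minors}). In general we replace each $t_j\notin S$ by $t_j^{-1}$, which multiplies $\Delta$ by $-t_j^{-2}$.

\emph{Step 2.} There is a constant $C$, depending only on $\nu$, with the following property. If $V_\nu$ dominates $S$, then some $l\times l$ minor of $(\mathbf M\mid\mathbf N)$ has value at most $C$.

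Since submodules of $\hat V_\nu^l$ are closed, the columns of $(\mathbf M\mid\mathbf N)$ span
$$L=\{(\partial F_1,\dots,\partial F_l)\mid\partial:P\to\hat V_\nu\text{ is a derivation}\}.$$
We must bound the colength of $L$ in $\hat V_\nu^l$. Let $p\geq0$ be the characteristic of $k$. The ring $P/(\fq^2,p)$ has a coefficient field, so every linear map $\fq/(\fq^2,p)\to k_\nu$ comes from a derivation $P\to k_\nu$. By the first paragraph, such a derivation lifts to $\hat V_\nu$. Thus $L=\hat V_\nu^l$ if the $F_a$ are linearly independent in $\fq/(\fq^2,p)$.

Otherwise we are in mixed characteristic. After an invertible $P$-linear change of the $F_a$, we have $F_l\equiv p$ modulo $\fq^2$, and $F_1,\dots,F_{l-1}$ are independent in $\fq/(\fq^2,p)$. So $L$ contains vectors which reduce to the first $l-1$ standard basis vectors of $k_\nu^l$. Write $\hat V_\nu=\Lambda[[Z]]/(\Phi)$, where $\Lambda$ is a Cohen ring and $\Phi$ is an Eisenstein polynomial. By formal smoothness, $P\to\hat V_\nu$ lifts to a local homomorphism $\psi:P\to\Lambda[[Z]]$. Write $\psi(F_a)=c_a\Phi$. Since $\psi(F_l)\equiv p\not\equiv0$ modulo $(p,Z)^2$, the element $c_l$ is a unit. The derivation induced by $\frac{d}{dZ}\circ\psi$ shows that $L$ contains the image of $\Phi'\cdot(c_1,\dots,c_l)$. So we can take $C$ to be the value of the image of $\Phi'$ in $\hat V_\nu$, which is finite.

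\emph{Step 3.} Let $A=A_0\subset A_1\subset\cdots$ be the quadratic transforms of $A$ along $\nu$. They are regular, and $\dim A_i\geq d-r(\nu)\geq2$. Choose regular parameters $y_1,\dots,y_u$ of $A_i$ which all have the same value. Then $A_{i+1}$ is a localization of
$$A_i[X_2,\dots,X_u]/(y_1X_j-y_j\mid 2\le j\le u).$$
Combining these presentations and clearing unit denominators, we get a presentation of $S=A_i$ in which all $\nu(t_j)=0$, and $\mathbf M$ is triangular of size at least $i$ with diagonal entries of positive value. By Step 2 and (\ref{minors}), some minor $\Delta$ of $(\partial_\lambda t_j)$ has $\nu(\Delta)\le C-i$. Take $i\geq B+C$ and apply Step 1 to the $t_j$ which occur in $\Delta$.
\end{proof}

Now let $\nu$ be a discrete valuation of $T$ of volume $v$. For each Rees valuation $\ord_E$ of $J=I_m$, define
$$w_E=\frac{m}{a_E}\ord_E,\qquad\rho_E=\frac{a_Ed_E}{m^d}.$$
We regard $\rho_E$ as the weight of $E$. By (\ref{volmult}) and (\ref{rees}), the total weight tends to $v$ as $m\to\infty$. The first step of the next proof uses (\ref{volmult}) and (\ref{rees}) as in \cite{CM}.

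\begin{Lemma}\label{concentrate}
Let $0\neq g\in QF(A)$ and $\eta>0$. The total weight of those $E$ with $|w_E(g)-\nu(g)|>\eta$ tends to zero as $m\to\infty$.
\end{Lemma}

\begin{proof}
The elements $g$ for which this holds for all $\eta$ form a multiplicative group containing the units of $A$. Let $\Sigma$ be the finite set of height one primes of $A$ over which $T$ is not \'etale.

Suppose first that $g$ generates a prime ideal of $A$ which is not in $\Sigma$. Then $T/gT$ is generically reduced and has no embedded primes, so it is reduced. Since $I_m:g=I_{m-\nu(g)}$, Theorem \ref{limit} gives
$$\ell(T/(I_m+gT))=H(m)-H(m-\nu(g))=\frac{v\,\nu(g)}{(d-1)!}m^{d-1}+o(m^{d-1}).$$
By (\ref{volmult}) for $T/gT$ and by (\ref{rees}), $\sum_E\rho_Ew_E(g)\to v\,\nu(g)$. On the other hand $g^{\lceil m/\nu(g)\rceil}\in I_m$, so $w_E(g)\geq\nu(g)-o(1)$ uniformly in $E$. Together these give $\sum_E\rho_E|w_E(g)-\nu(g)|\to0$.

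As $A$ is factorial, the lemma holds for all $g\in A$ lying in no prime of $\Sigma$. Let $g$ be any nonzero element of $A$. Since $d\geq2$, prime avoidance gives $g'\in g+\fm_A^{\nu(g)+1}$ lying in no prime of $\Sigma$. We have $\nu(g')=\nu(g)$. Also $w_E(\fm)\geq1$, because $\fm^m\subset I_m$. So $w_E(g)=w_E(g')$ whenever $w_E(g')<\nu(g)+1$. Hence the lemma holds for $g$, and then for all quotients of such elements.
\end{proof}

\begin{Proposition}\label{diverge}
If $\nu$ is non-divisorial and $v>0$, then $b(I_m)/m^{d-1}\to+\infty$.
\end{Proposition}

\begin{proof}
Since $\fm^m\subset I_m$, we have $e(I_m(T/\fp))=O(m^{d-1})$ for each height one prime $\fp$. Lemma \ref{RR} therefore gives
$$2(d-1)!\,\frac{b(I_m)}{m^{d-1}}=\sum_E\rho_E\frac{m\kappa_E}{a_E}+O(1).$$
Given $B>0$, Lemma \ref{jacobian} gives
$$\frac{m\kappa_E}{a_E}\geq\max\Bigl\{0,\;-w_E(\Delta)-2\sum_j|w_E(t_j)|\Bigr\}.$$
By Lemma \ref{concentrate}, the lower limit of $\sum_E\rho_Em\kappa_E/a_E$ is at least $vB$. Since $B$ is arbitrary, the proposition follows.
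\end{proof}

\section{Main Results}\label{main}

We first construct valuations of prescribed volume. Let $F$ be a field. We say that a closed point $\xi$ of $\mathbb A^t_F$ has \emph{level $N$} if
$$\ord_\xi(G)\le\frac{\deg G}{N}\quad\text{for all nonzero }G\in F[z_1,\dots,z_t].$$
A rational point has level $1$, and a point of level $N\geq2$ is not rational. By the Artin--Schreier theorem, $[\overline F:F]=\infty$ unless $F$ is algebraically closed or real closed.

\begin{Lemma}\label{points}
If $[\overline F:F]=\infty$, then $\mathbb A^t_F$ has a point of level $N$ for every $N\geq1$.
\end{Lemma}

\begin{proof}
Every finite extension $F'$ of $F$ has irreducible polynomials of arbitrarily large degree. If $F'$ is perfect this follows from the primitive element theorem. Otherwise we use $z^{p^j}-a$, where $a$ is not a $p$-th power.

We use induction on $t$, the case $t=0$ being trivial. Let $\cO$ be the local ring of a point of level $N$ of $\mathbb A_F^{t-1}$. Choose a monic $\Phi\in\cO[z_t]$ of degree $N'\geq N$ with irreducible reduction. Then $\Phi$ and regular parameters of $\cO$ are regular parameters at a closed point $\xi$ of $\mathbb A^t_F$. Expand $G=\sum c_{ij}z_t^i\Phi^j$, with $c_{ij}\in\cO$ and $0\le i<N'$. The nonzero terms cannot cancel in the associated graded ring at $\xi$, because the residues of $1,\dots,z_t^{N'-1}$ are linearly independent over the residue field of $\cO$. So $\ord_\xi(G)=\min\{\ord_\cO(c_{ij})+j\}$. If $i+jN'=\deg_{z_t}G$, then $c_{ij}$ is the leading coefficient of $G$ in $z_t$, and
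$$\ord_\cO(c_{ij})+j\le\frac{\deg c_{ij}+\deg_{z_t}G}{N}\le\frac{\deg G}{N}.\qedhere$$
\end{proof}

\begin{Lemma}\label{start}
Let $k$ and $r$ be as in Theorem \ref{range}(2). Let $\mu$ be a divisorial valuation of $T$, and let $\epsilon>0$. There is a regular model $S$ of $T$ of dimension $d-r$ such that $\ord_S\le(1+\epsilon)\mu$ on $T$.
\end{Lemma}

\begin{proof}
Choose $z_1,\dots,z_{d-1}\in V_\mu$ with algebraically independent residues. Let $Y$ be the normalization of the closure of the $K$-point $(1:z_1:\dots:z_{d-1})$ in $\PP^{d-1}_T$. By the dimension formula, the center of $\mu$ on $Y$ is a prime divisor $E$, so $V_\mu=\cO_{Y,E}$. The normalization $\tilde E$ has a finite surjection $\pi:\tilde E\to\PP^{d-1}_k$, of degree $\delta$ say. Fix a uniformizer $x$ of $V_\mu$. For $0\neq f\in T$, let $f^*\in k(E)$ be the residue of $f/x^{\mu(f)}$. Choose a regular open set $U\subset Y$ such that $E\cap U$ is nonempty, regular and defined by $x$. Every $f^*$ is regular on $E\cap U$, which we regard as an open set of $\tilde E$.

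We claim that there is an effective Weil divisor $D$ on $\tilde E$ with
\begin{equation}\label{poles}
\operatorname{div}(f^*)+\mu(f)D\geq0\quad\text{for all nonzero }f\in T.
\end{equation}
Let $Z$ be one of the finitely many prime divisors of $\tilde E$ outside $E\cap U$. The local ring of $Y$ at the generic point of the image of $Z$ is excellent and normal of dimension two, so it has a resolution of singularities \cite{Li}. The composite of $\mu$ with $\ord_Z$ dominates a regular local ring $B$ of this resolution, and $V_\mu=B_{(x')}$ for a prime element $x'$ of $B$. Then $f/x'^{\mu(f)}\in B$. So $\ord_Z(f^*)\geq\mu(f)\ord_Z(u)$, where $u$ is the residue of $x'/x$. This proves the claim.

Pushing (\ref{poles}) forward by $\pi$, we find a nonzero $Q\in k[z]$ and a constant $c$ such that, for all $f$, the norm of $f^*$ is $G_f/Q^{\mu(f)}$ with $G_f\in k[z]$ of degree at most $c\mu(f)$. Let $\xi'\in\mathbb A^{d-1}_k$ be given by a point of level $N$ of $\mathbb A^{d-1-r}$ over $k(z_1,\dots,z_r)$. No nonzero polynomial of degree less than $N$ vanishes at $\xi'$. So for large $N$, the polynomial $Q$ is a unit at $\xi'$, and $\pi^{-1}(\xi')\subset E\cap U$.

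Take $\xi\in\pi^{-1}(\xi')$. Over $\xi'$ the map $\pi$ is finite between regular schemes, hence flat, and its fiber has length $\delta$. Thus $\fm_\xi^\delta\subset\fm_{\xi'}\cO_{E,\xi}$. If $g\in\cO_{\xi'}$ has order $j$ at $\xi$, then $g^\delta\in\fm_{\xi'}^j$ by faithful flatness. So $\ord_\xi(g)\le\delta\ord_{\xi'}(g)$. Since $f^*$ is regular at all points over $\xi'$, it divides its norm in $\cO_{E,\xi}$. Therefore
$$\ord_\xi(f^*)\le\delta\ord_{\xi'}(G_f)\le\frac{\delta c}{N}\mu(f).$$
The regular model $S=\cO_{Y,\xi}$ has dimension $d-r$, and $\ord_S(f)\le\mu(f)+\ord_\xi(f^*)$. It remains to take $N\geq\delta c/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Proposition \ref{max} proves the first part, and shows that the volumes in the second part lie in $[0,M(R))$. Let $0\le C<M(R)$. By Lemma \ref{complete}, we may replace $R$ by a quotient $T$ of $\hat R$ which has a divisorial valuation of volume $M(R)$. By Lemmas \ref{start} and \ref{compare}(2), there is a regular model $S_0$ of dimension $t+1=d-r\geq2$ with $\vol(\ord_{S_0})>C$. Here and below, all volumes are computed on $T$. The residue field of $S_0$ and its finite extensions satisfy the hypothesis of Lemma \ref{points}.

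Fix a regular parameter $x$ of $S_0$. We will choose quadratic transforms $S_0\subset S_1\subset\cdots$, with residue fields $k_i$, in which $S_i$ is the localization of $S_{i-1}[\fm_{S_{i-1}}/x]$ at a closed point of
$$\Spec\bigl(S_{i-1}[\fm_{S_{i-1}}/x]/(x)\bigr)=\mathbb A^t_{k_{i-1}}$$
of some level $N_i$. Then $x$ is a regular parameter of every $S_i$. Put $\mu_i=\ord_{S_i}$.

For $0\neq g\in S_0$, define the strict transforms $g_0=g$ and $g_i=g_{i-1}/x^{\mu_{i-1}(g_{i-1})}$. Then $g_i=g/x^{\mu_{i-1}(g)}$ for $i\geq1$. Modulo $x$, the element $g_i$ is a nonzero polynomial of degree at most $\mu_{i-1}(g_{i-1})$. So $\mu_i(g_i)\le\mu_{i-1}(g_{i-1})/N_i$, and
\begin{equation}\label{step}
0\le\mu_i(g)-\mu_{i-1}(g)=\mu_i(g_i)\le\frac{\mu_0(g)}{N_1\cdots N_i}.
\end{equation}
By Lemma \ref{compare}(2),
\begin{equation}\label{drop}
\vol(\mu_{i-1})\geq\vol(\mu_i)\geq\Bigl(1+\frac1{N_1\cdots N_i}\Bigr)^{-d}\vol(\mu_{i-1}).
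\end{equation}

We choose the transforms in rounds, each of which begins and ends with volume greater than $C$. In the $n$-th round, choose $N>n$ so large that the current volume exceeds $C(1+1/N)^d$, and perform one transform at a point of level $N$. Let $x,y_1,\dots,y_t$ be regular parameters of the resulting ring $S_i$. Then pass successively to the rings $S_{i+j}$ with regular parameters $x,y_1/x^j,\dots,y_t/x^j$, for as long as the current volume exceeds
$$\max\{C(1+1/N)^d,\,1/N\}.$$
By (\ref{drop}), the volume remains greater than $C$ throughout. To see that the round ends, write $y_1=f/g$ with $f,g\in T$. Then $\mu_{i+j}(f)>j$, so $I_m(\mu_{i+j})$ contains $\fm^m$ and $f^{\lceil m/j\rceil}$. Its colength is thus at most $\lceil m/j\rceil\,\ell(T/(\fm^m+fT))$. Hence $\vol(\mu_{i+j})=O(1/j)$.

We have obtained an infinite sequence with $\vol(\mu_i)\to C$ and $N_1\cdots N_i\to\infty$. By (\ref{step}), every nonzero $g\in S_0$ is a power of $x$ times a unit of $S_i$ for large $i$. So $\bigcup S_i$ is a discrete valuation ring of $K$ with uniformizer $x$. Its valuation $\nu$ is the increasing limit of the $\mu_i$ on $T$. By parts 2 and 4 of Lemma \ref{compare}, $\vol(\nu)=C$. Finally, $k_\nu=\bigcup k_i$ is an infinite algebraic extension of $k_0$. So $r(\nu)=r$, and $k_\nu$ is not finitely generated over $k$.
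\end{proof}

We turn to the error term.

\begin{proof}[Proof of Theorem \ref{error}]
By Lemma \ref{complete} we may take $R=T$. The normalization $T'$ of $T$ is a complete local domain, finite over $T$ and dominated by $\nu$. Let $I_n'$ be its valuation ideals. The map $T/I_n\to T'/I_n'$ is injective. Its cokernel is a quotient of $(T'/T)\otimes T/\fm^n$, so it has length $O(n^{d-1})$. Lengths over $T$ and $T'$ differ by a constant factor. We may therefore assume that $T$ is normal. Put
$$v=\vol(\nu),\qquad\epsilon(n)=\frac{H(n)-vn^d/d!}{n^{d-1}},\qquad\beta=\liminf_{n\to\infty}\epsilon(n).$$
By Theorem \ref{limit}, the first difference of $H(n)-vn^d/d!$ is $o(n^{d-1})$. Hence
\begin{equation}\label{progression}
\beta=\liminf_{s\to\infty}\epsilon(ms)\quad\text{for every }m\geq1.
\end{equation}

We apply Proposition \ref{count} twice. First take $J=\fm$, and put $\fa_{qm+j}=\overline{I_m^q\fm^j}$ for $0\le j<m$. Since $\fm^m\subset I_m$, this is a graded family with $\overline{\fm^s}\subset\fa_s$. Its volume is $e(I_m)/m^d\in[0,e(\fm)]$, and $\fa_m=I_m$. With $s=m$ we get
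$$\ell(T/\overline{\fm^m})-H(m)\le\frac{(m+d-1)^d}{d!}\left(e(\fm)-\frac{e(I_m)}{m^d}\right).$$
Now $\ell(T/\overline{\fm^m})=e(\fm)m^d/d!+O(m^{d-1})$. So there is a constant $c$, independent of $m$, such that
\begin{equation}\label{lech}
\frac{e(I_m)-vm^d}{d!\,m^{d-1}}\le\epsilon(m)+c.
\end{equation}

Next take $J=I_m$ and $\fa_s=I_{ms}$, a family of volume $vm^d$. We get
$$H(ms)\geq\ell(T/\overline{I_m^s})-\frac{(s+d-1)^d}{d!}\bigl(e(I_m)-vm^d\bigr).$$
Fix $m$ and let $s\to\infty$. By (\ref{progression}) and (\ref{lech}),
$$\beta\geq\frac{b(I_m)}{m^{d-1}}-d(d-1)\frac{e(I_m)-vm^d}{d!\,m^{d-1}}\geq\frac{b(I_m)}{m^{d-1}}-d(d-1)(\epsilon(m)+c).$$
If $\beta<+\infty$, then $\epsilon(m)$ is bounded above on an infinite set of integers $m$. So $b(I_m)/m^{d-1}$ is bounded above on that set, contrary to Proposition \ref{diverge}. Thus $\beta=+\infty$.

A quasi-polynomial is a polynomial on each residue class modulo its period. So if $H$ is a quasi-polynomial plus $O(n^{d-1})$, then
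\begin{equation}\label{quasi}
H(n)=\vol(\nu)n^d/d!+O(n^{d-1}).
\end{equation}
If $h$ is a quasi-polynomial plus $O(n^{d-2})$, then $h(n)=\vol(\nu)n^{d-1}/(d-1)!+O(n^{d-2})$ by Theorem \ref{limit}, and (\ref{quasi}) follows by summation. We have shown that (\ref{quasi}) is false.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{dichotomy} and \ref{plane}]
If $k_\nu$ is finite over $k$, then $H$ is eventually linear by Theorem 1.1 of \cite{S}, so conditions 2 and 3 hold. Conversely, either condition gives (\ref{quasi}), whose derivation did not use positivity of the volume. By Theorem \ref{error}, $\vol(\nu)=0$, and so $H(n)=O(n)$. Suppose that $[k_\nu:k]=\infty$. For any $l$, we can represent $l$ linearly independent elements of $k_\nu$ by fractions with a common denominator $g\in R$. Their numerators show that $h(\nu(g))\geq l$. By (\ref{mono}), $h(n)\to\infty$, which contradicts $H(n)=O(n)$. This proves Corollary \ref{dichotomy}.

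Corollary \ref{plane} follows from it and from Theorems \ref{limit} and \ref{range}.
\end{proof}

The final examples use key polynomials, as in \cite{CV} and \cite{S}. The second example interleaves two sequences of the kind used in \cite{S}.

\begin{proof}[Proof of Theorem \ref{sharp}]
In both examples we map a polynomial ring over $\QQ$ to $\overline\QQ[[x]]$, sending $x$ to $x$ and the other variables to series of positive order. We exhibit a $\QQ$-basis whose images have $\QQ$-linearly independent leading terms. The map is then injective, the order in $x$ defines an algebraic discrete valuation of the local ring at the origin, and $h(n)$ is the number of basis elements of order $n$.

1. Choose number fields $\QQ=k_0\subset k_1\subset\cdots$, with $k_i=k_{i-1}(\alpha_i)$ of degree $n_i\geq2$ over $k_{i-1}$. Put $D_i=[k_i:\QQ]$ and $\iota(n)=\#\{i\geq0\mid D_i\le n\}$. We let the $n_i$ grow so fast that $\iota(n)=o(\phi(n))$. Send $y$ to $\sum_{i\geq1}\alpha_ix^i$, and for $i\geq1$ put
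$$P_i=\prod_{\sigma:k_{i-1}\to\overline\QQ}\Bigl(y-\sum_{j<i}\sigma(\alpha_j)x^j\Bigr)\in\QQ[x,y].$$
For $0\le l<i$, exactly $D_{i-1}/D_l$ factors have order greater than $l$, and no factor has order greater than $i$. So $P_i$ has order $\sum_{l<i}D_{i-1}/D_l$. Its leading coefficient is $\alpha_i$ times that of $\frac{\partial P_i}{\partial y}(x,\sum_{j<i}\alpha_jx^j)$, and so lies in $k_{i-1}^*\alpha_i$.

Since $P_i$ is monic of degree $D_{i-1}$ in $y$, the finite products $x^a\prod P_i^{a_i}$ with $0\le a_i<n_i$ form a basis of the required kind. If $j=\sum a_iD_{i-1}$, then $\prod P_i^{a_i}$ has order $w(j)=\sum_{l\geq0}\lfloor j/D_l\rfloor\geq j$. Put $\tau=\sum_{l\geq0}1/D_l$. For $j<n$ we have $0\le\tau j-w(j)\le\iota(n)+2$. Therefore
$$H(n)=\sum_{0\le j<n}\max\{0,n-w(j)\}=\frac{n^2}{2\tau}+O(n\,\iota(n)).$$
This settles the case $d=2$. For larger $d$, adjoin $d-2$ variables and take the Gauss extension in which they have value $1$. Each new variable replaces $H(n)$ by $\sum_{j\le n}H(j)$. The resulting valuation has $r(\nu)=d-2$ and $H(n)=n^d/(d!\,\tau)+O(n^{d-1}\iota(n))$.

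2. Let $p_i$ be the $i$-th prime. The conditions
$$u_i(0)=\sqrt{p_i},\qquad u_i^2=p_i+x^{2^i}u_{i+2}\qquad(i\geq1)$$
determine series $u_i\in\overline\QQ[[x]]$, by recursion on the degree of the coefficients. Send $y$ to $xu_1$ and $z$ to $x^2u_2$, and put
$$P_1=y,\qquad P_2=z,\qquad P_{i+2}=P_i^2-p_ix^{2^i}.$$
By induction, $P_i$ maps to $x^{2^{i-1}}u_i$. The polynomials $P_{2j+1}\in\QQ[x][y]$ and $P_{2j+2}\in\QQ[x][z]$ are monic of degree $2^j$. So the finite products $x^a\prod P_i^{a_i}$ with $a_i\in\{0,1\}$ form a basis of $\QQ[x,y,z]$. Their leading terms are
$$\Bigl(\prod\sqrt{p_i}^{\,a_i}\Bigr)\,x^{a+\sum a_i2^{i-1}},$$
and these are linearly independent over $\QQ$. By uniqueness of binary expansions, $h(n)=n+1$ for all $n$. The residue field contains every $\sqrt{p_i}$, so it is infinite over $\QQ$.
\end{proof}

\end{document}
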